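# A counting proof of the 1/n rate for calibrated reliability sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette, Liu and Yu proved that a reliability set whose threshold is calibrated on $n$ observations is within volume $O_P(1/n)$ of the optimally calibrated set. We prove this in one chain of inequalities, by adding a test point and counting subsets of the sample. The only analytic facts used are $e^u\le 1+u+u^2$ for $|u|\le1$ and the derivative of the geometric series. The proof gives an explicit bound on the expected volume for every $n$, under weaker hypotheses.

## 1. The theorem and earlier work

### 1.1 The theorem

Let $X$ be uniform on $[0,1]^d$, let $\mu$ be Lebesgue measure, and let $Y\in\{0,1\}$. Write $\eta(x)=P(Y=1\mid X=x)$. For a level $p\in(0,1)$, the *reliability set* is $\{\eta\ge p\}$.

A fixed working model $\pi:[0,1]^d\to[0,1]$ defines the score $S=1-\pi(X)$ and the candidate sets
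$$A_\lambda=\{x:1-\pi(x)\le\lambda\},\qquad \lambda\in[0,1].$$
The loss used in [2] is
$$\mathbf 1\{S\le\lambda,\ Y=0\}+(1-p)\mathbf 1\{S>\lambda\}=1-p+(p-Y)\mathbf 1\{S\le\lambda\}.$$
Its average over an i.i.d. calibration sample of size $n$ is therefore
$$L_n(\lambda)=1-p+\frac1n\sum_{i=1}^n(p-Y_i)\mathbf 1\{S_i\le\lambda\}.\tag{1}$$
Let $\hat\lambda$ minimize $L_n$, and let $\lambda^*$ minimize $L=EL_n$. The hypotheses in [2] are as follows.

- **(C1)** For some $c_0>0$, $|\eta-p|\ge c_0$ almost everywhere.
- **(C2)** $\eta(X)=g(S)$ for a measurable $g$. There is a unique interval $[a,b]\subseteq[0,1]$, possibly a point, such that $(p-g(u))(u-b)>0$ for almost every $u\in[0,1]\setminus[a,b]$.
- **(C3)** $S$ has a density that vanishes almost everywhere on $[a,b]$. On the rest of $[0,1]$ the density is continuous, bounded, and bounded away from zero.

The main convergence theorem of that paper, announced in its abstract, is the following.

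**Theorem A** (Dette, Liu and Yu [2, Theorem 2]). *Under (C1)–(C3),*
$$\mu(A_{\hat\lambda}\,\Delta\,A_{\lambda^*})=O_P(1/n).$$
*The same holds conditionally on an independent training sample used to fit $\pi$.*

### 1.2 Known methods

The original proof is in a supplement to [2] that I have not seen, so I make no claim about its steps. The problem is one of estimating a threshold at a jump, and there are two established routes to the rate $1/n$ in such problems.

**Localized empirical processes.** One bounds the fluctuations of $L_n-L$ near the optimum by a maximal inequality, and then sums over shells or solves a fixed-point inequality. See [10, Theorem 3.2.5] and, for change points, [7, Chapter 14].

For classification ($p=1/2$) under (C1), the general VC bound of Massart and Nédélec [8] has order $(\log n)/n$. The bound of Giné and Koltchinskii [3] removes the logarithm for thresholds. It gives disagreement mass $O((1+\log(1/\delta))/(c_0^2n))$ with probability at least $1-\delta$. See also [4, 13].

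**Random walks.** This is the simplest earlier route I know. It goes back to Chernoff and Rubin [1] and Hinkley [6]. Mukherjee, Banerjee and Ritov [9, §3.1] carry it out for a step-function regression with random design, and obtain exponential tails. It has three stages:

1. Order the observations on each side of the jump, and represent the criterion as a random walk indexed by a binomial counting process.
2. Bound the tail of the step at which the walk is smallest.
3. Convert steps into distance by a second probabilistic estimate, this time for the design points.

Without noise there is a shorter argument. Leave-one-out counting bounds the expected error of a threshold consistent with the data by $2/(n+1)$; see [4]. That argument uses the fact that a single correct label excludes a wrong threshold, which fails when labels are noisy.

### 1.3 What is new

The contribution is a proof for noisy labels that is almost as short as the noiseless one. It needs neither empirical process theory nor the three stages above. A single sum is bounded by a geometric series, and the factor $1/(n+1)$ comes from an exact symmetry. Ties, gaps in the score distribution and non-unique minimizers need no separate treatment.

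The ingredients are classical. Averaging over the position of a test point is the leave-one-out argument, as in [5]. The exponential weights are Chernoff's device. The resulting sum is the derivative of a weight enumerator, as in Viterbi's union bound for bit errors [12]. I have not seen them combined for this problem.

We prove the following statement, which contains Theorem A.

**Theorem 1.** *Let $(S_i,Y_i)$, $1\le i\le n$, be independent copies of a pair $(S,Y)\in\mathbb R\times[0,1]$. Let $\nu$ be the law of $S$, and define $L_n$ by (1). Suppose that for some $t\in\mathbb R$ and $c>0$, almost surely,*
$$E[Y\mid S]\ge p+c\ \text{ on }\{S\le t\},\qquad E[Y\mid S]\le p-c\ \text{ on }\{S>t\}.\tag{M}$$
*Write $D_\lambda=(\min(\lambda,t),\max(\lambda,t)]$. Then every estimator $\hat\lambda$ with $L_n(\hat\lambda)\le L_n(t)$ satisfies*
$$E\,\nu(D_{\hat\lambda})\le\frac{32}{c^4(n+1)}.$$

Section 2 contains the whole proof of Theorems 1 and A. Sections 3 and 4 give a refinement and an application.

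## 2. The proof

### Proof of Theorem 1

Put $\xi_i=Y_i-p$ if $S_i\le t$, and $\xi_i=p-Y_i$ otherwise. Then $|\xi_i|\le1$ and $E[\xi_i\mid S_i]\ge c$, so in particular $c\le1$. By (1),
$$n\{L_n(\lambda)-L_n(t)\}=\sum_{i=1}^n\xi_i\,\mathbf 1\{S_i\in D_\lambda\}.\tag{2}$$
Let $w_i=e^{-c\xi_i/2}$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
$$E[w_i\mid S_i]\le 1-\frac{c^2}2+\frac{c^2}4=1-\frac{c^2}{4}=:\rho.\tag{3}$$

Draw an independent test score $S_0\sim\nu$. Let $\mathcal T$ be the family of distinct index sets
$$\{i\in\{0,\dots,n\}:S_i\in D_\lambda\},\qquad\lambda\in\mathbb R.$$
The intervals $D_\lambda$ are nested on each side of $t$, so **$\mathcal T$ has at most two members of each size**. We have
$$
\begin{aligned}
E\,\nu(D_{\hat\lambda})=P(S_0\in D_{\hat\lambda})
&\overset{\rm(i)}\le E\sum_{I\in\mathcal T:\,0\in I}\ \prod_{i\in I\setminus\{0\}}w_i
\ \overset{\rm(ii)}\le\ E\sum_{I\in\mathcal T:\,0\in I}\rho^{|I|-1}\\
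&\overset{\rm(iii)}=\frac1{n+1}\,E\sum_{I\in\mathcal T}|I|\,\rho^{|I|-1}
\ \le\ \frac2{n+1}\sum_{k\ge1}k\rho^{k-1}.
\end{aligned}
$$
The marked steps hold for these reasons.

(i) If $S_0\in D_{\hat\lambda}$, the index set of $D_{\hat\lambda}$ occurs in the sum. Its product is at least $1$, because (2) is nonpositive at $\hat\lambda$. An empty product equals $1$.

(ii) Given $S_0,\dots,S_n$, the family $\mathcal T$ is fixed. The $w_i$ are then independent, with means at most $\rho$ by (3).

(iii) The scores are exchangeable, so the expectation is unchanged if the condition $0\in I$ is replaced by $j\in I$. Average over $j=0,\dots,n$.

Finally, $\sum_{k\ge1}k\rho^{k-1}=(1-\rho)^{-2}=16/c^4$. ∎

### Proof of Theorem A

By (C2) and (C3), almost surely either $S<a$ and $g(S)>p$, or $S>b$ and $g(S)<p$. Since $E[Y\mid S]=g(S)=\eta(X)$, condition (C1) gives (M) with $t=b$ and $c=c_0$.

For every $\lambda$ we have $\mu(A_\lambda\Delta A_t)=\nu(D_\lambda)$. Taking expectations in (2) gives
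$$0\ge L(\lambda^*)-L(t)\ge c_0\,\nu(D_{\lambda^*}),$$
so $A_{\lambda^*}=A_t$ up to a null set. Theorem 1 and Markov's inequality now give, for all $n\ge1$ and $K>0$,
$$P\Big(\mu(A_{\hat\lambda}\Delta A_{\lambda^*})>\frac Kn\Big)\le\frac{32}{c_0^4K}.$$
Conditioning on an independent training sample fixes $\pi$ and leaves the calibration sample i.i.d., so the same bound holds conditionally. ∎

### Remarks

**Uniformity.** The bound holds for every choice of the two minimizers. Its constant does not depend on $p$, $d$ or $\pi$. The continuity of the density and its upper and lower bounds in (C3) were never used.

**Misspecified models.** The proof shows that (C1)–(C3) force the true reliability set to equal $A_b$ up to a null set. Hypothesis (M) does not force this, because it does not require $\eta$ to be a function of the score.

For example, take $d=2$, $S=X_1$ and $p=1/2$, and let $\eta$ be the indicator of $[0,\frac12]\times[0,\frac34]$. No $A_\lambda$ agrees almost everywhere with the reliability set. Yet (M) holds with $t=\frac12$ and $c=\frac14$, so calibration reaches the best candidate set at rate $1/n$.

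## 3. A refinement: all moments and exponential tails

With $m$ test points, the same count bounds the $m$-th moment. We can also improve $c^{-4}$ to $c^{-2}$ by using Ville's inequality [11] in place of the sum in step (i). That inequality says that a nonnegative supermartingale $Z_1,\dots,Z_r$ satisfies $P(\max_j Z_j\ge1)\le EZ_1$.

The result has the order of the Giné–Koltchinskii bound quoted in §1.2, for every $p$ and with explicit constants.

**Theorem 2.** *In the setting of Theorem 1, let $V=\nu(D_{\hat\lambda})$. For every integer $m\ge1$,*
$$EV^m\le 2\Big(\frac4{c^2}\Big)^m\binom{n+m}{m}^{-1}.$$
*In particular, for all $x>0$,*
$$EV\le\frac8{c^2(n+1)},\qquad P(V\ge x)\le3e^{-c^2(n+1)x/8}.$$

*Proof.* Draw independent test scores with law $\nu$, indexed by $G_0=\{n+1,\dots,n+m\}$. Then
$$EV^m=P(S_j\in D_{\hat\lambda}\text{ for all }j\in G_0).$$
Define $\mathcal T$ as before, now on the indices $1,\dots,n+m$. For an $m$-element index set $G$, let $k(G)$ be the smallest size of a member of $\mathcal T$ containing $G$. If there is none, put $k(G)=\infty$ and $\rho^\infty=0$.

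Condition on all the scores. If no member of $\mathcal T$ contains $G_0$, the event above is impossible. Otherwise the members containing $G_0$ all lie on one side of $t$, so they form a chain $I_1\subset\dots\subset I_r$. By (3) and conditional independence, the products
$$Z_j=\prod_{i\in I_j\setminus G_0}w_i$$
form a nonnegative supermartingale with initial mean at most $\rho^{k(G_0)-m}$. As in step (i), the event forces some $Z_j\ge1$. Ville's inequality and exchangeability give
$$EV^m\le E\rho^{k(G_0)-m}=\binom{n+m}m^{-1}E\sum_{|G|=m}\rho^{k(G)-m}.$$

List the indices with $S_i\le t$, and separately those with $S_i>t$, in order of increasing $|S_i-t|$. Break ties arbitrarily. Every member of $\mathcal T$ is an initial segment of one list, so any $G$ with $k(G)<\infty$ lies in one list. If its last element has position $k$, then $k(G)\ge k$, and there are at most $2\binom{k-1}{m-1}$ such sets $G$. Hence
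$$\sum_{|G|=m}\rho^{k(G)-m}\le2\sum_{k\ge m}\binom{k-1}{m-1}\rho^{k-m}=\frac2{(1-\rho)^m}.$$
This proves the moment bound.

Since $\binom{n+m}m\ge(n+1)^m/m!$, expanding the exponential gives
$$Ee^{c^2(n+1)V/8}\le1+2\sum_{m\ge1}2^{-m}=3.$$
Markov's inequality gives the tail bound. ∎

## 4. An application: asymptotic risk control

Theorem 1 also gives a short proof of the guarantee in [2] for its data-driven conformal threshold. Return to the setting of §1.1 and fix $\alpha>0$. The false inclusion risk is
$$R_1(\lambda)=E\big[(p-Y)\mathbf 1\{X\in A_\lambda,\ \eta(X)<p\}\big].$$
The threshold is $\lambda^\dagger=\sup\Lambda$, where
$$\Lambda=\Big\{\lambda\in[\hat\lambda,1]:\ \frac n{n+1}\sup_{\hat\lambda\le\gamma\le\lambda}L_n(\gamma)+\frac1{n+1}-L_n(\hat\lambda)\le\alpha\Big\}.$$
Once $n+1\ge1/\alpha$, the set $\Lambda$ contains $\hat\lambda$. We consider only such $n$.

**Corollary 3** ([2, Theorem 5]). *Under (C1)–(C3),*
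$$\limsup_{n\to\infty}ER_1(\lambda^\dagger)=\limsup_{n\to\infty}E\big[L(\lambda^\dagger)-\min L\big]\le\alpha.$$

*Proof.* Put $t=b$. By §2, $\min L=L(t)$ and $\{\eta\ge p\}=A_t$ up to a null set. Taking expectations in (2) gives
$$L(\lambda)-L(t)-R_1(\lambda)=E[\xi_1\mathbf 1\{\lambda<S_1\le t\}].$$
The right side lies between $0$ and $\nu((\lambda,t])$. Since $\lambda^\dagger\ge\hat\lambda$,
$$0\le L(\lambda^\dagger)-L(t)-R_1(\lambda^\dagger)\le\nu(D_{\hat\lambda}).$$
By Theorem 1, the two upper limits are equal.

Let $\delta_n=\sup_{\lambda\in[0,1]}|L_n(\lambda)-L(\lambda)|$. Because $L_n\le1$, every $\lambda\in\Lambda$ satisfies
$$L_n(\lambda)\le\frac{nL_n(\lambda)+1}{n+1}\le\alpha+L_n(\hat\lambda)\le\alpha+L_n(t).$$
Thus $L(\lambda)-L(t)\le\alpha+2\delta_n$ on $\Lambda$. By (C3), $L$ is continuous, so the same holds at $\lambda^\dagger$.

On $[0,1]$ we have $L_n=H_n+(1-p)(1-F_n)$, where $F_n$ and $H_n$ are the empirical distribution functions of $S$ and $S+2Y$. By the Glivenko–Cantelli theorem, both converge uniformly to their population versions almost surely. Bounded convergence gives $E\delta_n\to0$, which completes the proof. ∎
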